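\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hc}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ug}{\mathfrak u}
\newcommand{\bg}{\mathfrak b}
\newcommand{\kg}{\mathfrak k}
\newcommand{\cg}{\mathfrak c}
\newcommand{\dg}{\mathfrak d}
\newcommand{\nil}{\mathfrak n}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Gr}{\mathrm{Gr}_{\res}}
\newcommand{\GL}{\mathrm{GL}_{\res}}
\newcommand{\Ur}{\mathrm{U}_{\res}}
\newcommand{\Br}{\mathrm{B}^+_{\res}}
\newcommand{\br}{\mathfrak b^+_{\res}}
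\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\graph}{graph}

\begin{document}

\title[The Bruhat-Poisson structure from one Manin triple]{The Bruhat-Poisson structure of the restricted Grassmannian from one Manin triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tumpach's theorem on the Bruhat-Poisson structure of the restricted Grassmannian. The Hilbert--Schmidt operators act by vector fields on the restricted unitary group, on the restricted triangular group and on the Grassmannian. One computation gives the Jacobi identity on all three, and one telescoping sum shows that the multiplications and the actions are Poisson maps.

The last assertion of the original theorem needs a correction. We prove that the Schubert cells are exactly the \emph{finite-dimensional} symplectic leaves and exactly the \emph{finite-dimensional} orbits of the triangular group. At every point the characteristic subspace is dense in the tangent space to the orbit, but we exhibit an orbit which is neither a cell nor a leaf.

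\medskip
\noindent{\it Keywords:} restricted Grassmannian; Poisson--Lie group; Manin triple; dressing action; Schubert cell.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A basic application of Drinfel'd's Poisson--Lie groups \cite{Dr83} is the Poisson structure of Lu and Weinstein \cite{LW90} on a flag manifold, whose symplectic leaves are the Schubert cells. Tumpach \cite{Tum20} defined Banach Poisson--Lie groups and carried this structure over to the restricted Grassmannian $\Gr$ of \cite{PS88}, on which the KdV flows act \cite{SW85}. The groups involved are the restricted unitary group $\Ur$ and a triangular group $\Br$. Her argument passes through a formula for the Jacobi tensor on a group, explicit verifications of cocycle and Jacobi identities, a Poisson--Lie subgroup, a descent to the quotient, and a separate computation for each of the two actions. In finite dimensions much of this can be read off from the double group, which suggests the following question.

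\begin{question}
Is there one construction which yields the Poisson structures of $\Ur$, $\Br$ and $\Gr$, together with the Poisson maps between them?
\end{question}

Two obstacles, both described in \cite{Tum20}, stand in the way:
\begin{itemize}
\item triangular truncation is unbounded for the operator norm and for the trace norm;
\item the Lie algebras of the two groups do not form Manin triples with their natural unitary or triangular partners.
\end{itemize}
We avoid both by working with the Manin triple of Hilbert--Schmidt operators. It is too small to contain the Lie algebra of either group. Being an ideal, however, it acts on both groups by vector fields, and this is enough.

The algebra behind our argument is classical in finite dimensions. The passage from an action of a Manin triple to a Poisson tensor is due to Lu and Yakimov \cite[Theorem~2.3]{LY08}, following Evens and Lu \cite{EL01}. Li-Bland and Meinrenken \cite{LBM09} treat Lie algebra actions and apply the construction to Poisson--Lie groups. Dressing actions, and the expression of a multiplicative tensor as a difference of two translates of an $r$-matrix, go back to \cite{Dr83,STS85,LW90}. From \cite{Tum20} we take the definitions, the choice of covectors on the groups and the idea of truncating only Hilbert--Schmidt operators, but we use none of its results.

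Among later papers, \cite{TG23} treats the full unitary group by the computational method of \cite{Tum20}, while \cite{GRT24} compares definitions and \cite{GT25} studies $R$-matrices and Lax equations on Banach Lie algebras. Rahangdale \cite{Ra26} integrates Lie bialgebras to connected, simply connected groups; note that $\Ur$ is disconnected. A study of dressing orbits and symplectic leaves, which we have not seen, is mentioned in \cite[Section~1.3]{TT26}.

The text has two Parts. Part~1 contains the definitions and the only verification of a Jacobi identity (Proposition~\ref{action}). Part~2 fixes the notation in Section~2, constructs the two Poisson--Lie groups of \cite{Tum20} in Section~3, and treats the Grassmannian in Sections~4 and~5. The outcome is the following Theorem.

\begin{theorem}[Theorems \ref{groups}, \ref{grass}, \ref{dense} and \ref{cells}]\label{main}
The groups $\Ur$ and $\Br$ are Banach Poisson--Lie groups for the tensors of \cite{Tum20}, and $\Gr$ has a Poisson tensor, defined on its whole cotangent bundle, with the following properties:
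\begin{enumerate}
\item the projection $\Ur\to\Gr$, $g\mapsto g\Hc_+$, is a Poisson map;
\item the action $\Ur\times\Gr\to\Gr$, $(g,W)\mapsto gW$, is a Poisson map;
\item the action $\Gr\times\Br\to\Gr$, $(W,b)\mapsto b^{-1}W$, is a Poisson map;
\item the Schubert cells, the finite-dimensional symplectic leaves and the finite-dimensional orbits of $\Br$ are the same subsets of $\Gr$;
\item at every point of $\Gr$, the characteristic subspace is a dense subspace of the tangent space to the orbit of $\Br$.
\end{enumerate}
\end{theorem}

Assertions (1)--(3) are those of \cite{Tum20}. Assertion (4) is stated there without the words ``finite-dimensional'', and \textbf{in that form it is false}: Proposition~\ref{counter} gives an orbit which is neither a Schubert cell nor a symplectic leaf. Since (1) determines the tensor on $\Gr$, no other choice of this tensor can repair the statement. Assertion (5) is a substitute which holds at all points.

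\part{Poisson tensors defined by a Manin triple}

\section{Actions of Manin triples on Banach manifolds}

This Section recalls the framework of \cite{Tum20} and proves a Banach version of the construction of \cite{LY08,LBM09}. Manifolds and Lie algebras are real.

\subsection{Poisson manifolds, maps and groups}

\begin{definition}
Let $M$ be a Banach manifold and $\F$ a Banach vector bundle, continuously injected into $T^*M$, whose fibers separate tangent vectors. Call a locally defined smooth function \textbf{admissible} if its differential is a smooth section of $\F$. A smooth field $\pi$ of continuous skew-symmetric bilinear forms on $\F$ is a \textbf{Poisson tensor} if the bracket $\{f_1,f_2\}=\pi(df_1,df_2)$ preserves admissible functions and satisfies the Jacobi identity on them. Then $(M,\F,\pi)$ is a \textbf{generalized Banach Poisson manifold}.
\end{definition}

In \cite{Tum20} the conditions are written for closed local sections of $\F$, which is equivalent by the Poincar\'e Lemma. A product carries the bundle $\F_1\oplus\F_2$ and the tensor $\pi_1\oplus\pi_2$.

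\begin{definition}
A smooth map $\varphi:M_1\to M_2$ is a \textbf{Poisson map} if, at each point, $\varphi^*$ sends $\F_2$ into $\F_1$ and $\pi_1(\varphi^*\alpha,\varphi^*\beta)=\pi_2(\alpha,\beta)$. A \textbf{Banach Poisson--Lie group} is a Banach Lie group with a Poisson tensor for which the multiplication is a Poisson map.
\end{definition}

\subsection{The Poisson tensor of an action}

A \textbf{strong Manin triple} consists of a Banach Lie algebra $\g$, a continuous invariant symmetric form $\langle\cdot,\cdot\rangle$ which identifies $\g$ with its dual, and a decomposition $\g=\g_+\oplus\g_-$ into closed isotropic subalgebras. Non-degeneracy gives $\g_\pm^\perp=\g_\pm$. Set
\begin{equation}\label{r}
R=\pm\tfrac12\ \text{ on }\g_\pm,\qquad r(x,y)=\langle Rx,y\rangle .
\end{equation}
The form $r$ is skew-symmetric, and it vanishes on $\g_+\times\g_+$ and on $\g_-\times\g_-$.

An \textbf{action} of $\g$ on $M$ is a linear map $X\mapsto\rho(X)$ into vector fields, smooth as a map $M\times\g\to TM$, such that $[\rho(X),\rho(Y)]=-\rho([X,Y])$. Its transpose $\mu_m:T_m^*M\to\g$ is defined by
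\[
\langle\mu_m\alpha,X\rangle=\alpha(\rho(X)_m).
\]
It depends smoothly on $m$ in operator norm, since in a chart $X\mapsto\rho(X)_m$ is a partial derivative of a smooth map. For a smooth function $f$ we put $\nabla f=\mu(df)$, so that $\rho(X)f=\langle\nabla f,X\rangle$.

\begin{proposition}\label{action}
Suppose that, for each $m\in M$, the range of $\mu_m$ lies in an isotropic subalgebra of $\g$. Then $\pi(\alpha,\beta)=r(\mu\alpha,\mu\beta)$ is a Poisson tensor on $T^*M$. The Hamiltonian vector field $\{f,\cdot\}$ has the value $\rho(R\nabla f(m))_m$ at $m$.
\end{proposition}

\begin{proof}
The last assertion restates the definitions. Fix $m$ and three smooth functions $f_i$ near $m$, and put $x_i=\nabla f_i(m)\in\g$. The Leibniz rule applied to $\{f_1,f_2\}=r(\nabla f_1,\nabla f_2)$ gives
\begin{equation}\label{leibniz}
d_m\{f_1,f_2\}=d_m\big(\rho(Rx_1)f_2-\rho(Rx_2)f_1\big).
\end{equation}
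Evaluate this on $\rho(Rx_3)_m$ and sum over cyclic permutations:
\begin{align*}
\sum_{\rm cyc}\{f_3,\{f_1,f_2\}\}(m)
&=\sum_{\rm cyc}\big([\rho(Rx_1),\rho(Rx_2)]f_3\big)(m)\\
&=-\sum_{\rm cyc}\langle[Rx_1,Rx_2],x_3\rangle
=\tfrac14\langle[x_1,x_2],x_3\rangle .
\end{align*}
The last equality (the modified Yang--Baxter equation) holds for all $x_i\in\g$. Indeed, by trilinearity one may assume $Rx_i=\varepsilon_ix_i$ with $\varepsilon_i=\pm\frac12$. If the signs agree, both sides vanish. If not, $\varepsilon_1\varepsilon_2+\varepsilon_2\varepsilon_3+\varepsilon_3\varepsilon_1=-\frac14$, and $\langle[x_1,x_2],x_3\rangle$ is cyclically invariant.

Our three gradients lie in one isotropic subalgebra, so $\langle[x_1,x_2],x_3\rangle=0$.
\end{proof}

\part{Application to the restricted Grassmannian}

We now apply Proposition~\ref{action} to three actions of the Hilbert--Schmidt operators, and then compare leaves with orbits.

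\section{Preliminaries}

\subsection{Restricted algebras and groups}

Let $\Hc$ be a complex Hilbert space with orthonormal basis $(e_n)_{n\in\Z}$, and let $\Hc_n$ be the closed span of $\{e_m:m\geq n\}$. Put $\Hc_+=\Hc_0$ and $\Hc_-=\Hc_+^\perp$. An operator is \textbf{triangular} if it maps each $\Hc_n$ into itself. We write $L_1$ and $L_2$ for the trace class and Hilbert--Schmidt operators.

With respect to $\Hc_+\oplus\Hc_-$, the Banach algebra $L_{\res}$ consists of the bounded operators with Hilbert--Schmidt off-diagonal blocks. Those whose diagonal blocks are moreover of trace class form the Banach space $L_{1,2}$. The inclusions
\[
L_1\subset L_{1,2}\subset L_2\subset L_{\res}
\]
are continuous. The trace extends to $L_{1,2}$ by $\Tr x=\sum_nx_{nn}$. Multiplying blocks shows that $L_{1,2}$ is an ideal of $L_{\res}$, with continuous products, and that $\Tr xy=\Tr yx$ for $x\in L_{1,2}$ and $y\in L_{\res}$ (see \cite[Proposition~2.1]{GO10}). Let $\GL$ be the group of invertible elements of $L_{\res}$. We use throughout the notation
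\[
\langle x,y\rangle=\Im\Tr xy,\qquad x^g=g^{-1}xg\quad(g\in\GL).
\]
The pairing is defined on $L_2\times L_2$ and on $L_{1,2}\times L_{\res}$, and $\langle x^g,y^g\rangle=\langle x,y\rangle$.

The unitary elements of $\GL$ form the Banach Lie group $\Ur$, whose Lie algebra $\ug_{\res}$ consists of the skew-Hermitian elements of $L_{\res}$. Let $\br$ be the real algebra of triangular elements of $L_{\res}$ with real diagonal. Its invertible elements with positive diagonal form the Banach Lie group $\Br$, with Lie algebra $\br$.

\subsection{The Hilbert--Schmidt Manin triple}

Put $\ug_2=\ug_{\res}\cap L_2$ and $\bg_2=\br\cap L_2$.

\begin{lemma}\label{triple}
$(L_2,\ug_2,\bg_2)$ is a strong Manin triple. Moreover, if $\kg$ is $\ug_{\res}$ or $\br$, then $x\in L_{1,2}$ annihilates $\kg$ if and only if $x\in\kg$.
\end{lemma}

\begin{proof}
The pairing is symmetric and invariant. It identifies $L_2$ with its dual because $\langle x,iy^*\rangle=\Re\Tr xy^*$. Clearly $\ug_2\cap\bg_2=0$. For $x\in L_2$, let $b$ be the triangular part of $x+x^*$ with its diagonal halved. Then $b\in\bg_2$ and $b+b^*=x+x^*$, so $x-b\in\ug_2$.

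Let $(x,y)$ be in $L_2\times L_2$ or in $L_{1,2}\times L_{\res}$. If both are skew-Hermitian, then $\overline{\Tr xy}=\Tr yx=\Tr xy$. If both are in $\br$, then $\Tr xy=\sum x_{nn}y_{nn}$ is real. This proves isotropy and the ``if'' part. Conversely, an annihilating $x$ lies in $(\kg\cap L_2)^\perp=\kg\cap L_2$.
\end{proof}

From now on $R$ and $r$ are given by \eqref{r} with $\g_+=\ug_2$ and $\g_-=\bg_2$. In terms of the two projections of $L_2$,
\begin{equation}\label{R}
R=p_\ug-\tfrac12=\tfrac12-p_\bg .
\end{equation}

\subsection{Vectors and covectors on the restricted Grassmannian}\label{covectors}

The \textbf{restricted Grassmannian} $\Gr$ is the orbit of the subspace $\Hc_+$ under $\GL$, or equivalently under $\Ur$. It is a Hilbert manifold on which $\GL$ acts smoothly, and the graphs of Hilbert--Schmidt operators $W\to W^\perp$ form a chart around $W$ \cite[Section~7.1]{PS88}.

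Let $P$ be the orthogonal projection onto $W$. Then $T_W\Gr=(1-P)L_2P$, and the velocity of $e^{tX}W$ at $t=0$ is
\[
X\cdot W=(1-P)XP\qquad(X\in L_{\res}).
\]
The pairing identifies the cotangent space with
\[
\nil_W=PL_2(1-P)=\{x\in L_2:\ x\Hc\subset W,\ xW=0\}.
\]
The product of any two elements of $\nil_W$ is zero. One has $\nil_{gW}=g\nil_Wg^{-1}$ and $\nil_{\Hc_+}\subset\bg_2\cap L_{1,2}$. Hence $\nil_W\subset L_{1,2}$ for every $W$, and the covector $x\in\nil_W$ takes the value $\langle x,X\rangle$ on $X\cdot W$.

\section{Poisson--Lie structures on $\Ur$ and $\Br$}

We treat the two groups together. Let $K$ be either of them, $\kg$ its Lie algebra, $\kg_2=\kg\cap L_2$, and $\cg$ the other summand of the Manin triple, so that $L_2=\kg_2\oplus\cg$.

\subsection{The dressing vector fields}

Since $L_2$ is an ideal, the Banach space $\dg=\kg\oplus\cg=\kg+L_2$ is a Lie algebra on which $K$ acts smoothly by conjugation. Let $q:\dg\to\kg$ be the projection along $\cg$, and set
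\[
\rho(X)_g=g\,q(X^g)\in T_gK\qquad(X\in\dg,\ g\in K).
\]
For $X\in\kg$ this is the right-invariant field $g\mapsto Xg$.

\begin{lemma}\label{dressing}
For $X,Y\in\dg$ one has $[\rho(X),\rho(Y)]=-\rho([X,Y])$.
\end{lemma}

\begin{proof}
Put $\xi=q(X^g)$ and $\eta=q(Y^g)$. The derivative of $\rho(Y):K\to L_{\res}$ in the direction $g\xi$ is $g(\xi\eta-q[\xi,Y^g])$. Therefore
\begin{align*}
g^{-1}[\rho(X),\rho(Y)]_g&=q\big([\xi,\eta]-[\xi,Y^g]-[X^g,\eta]\big)\\
&=q[X^g-\xi,Y^g-\eta]-q[X^g,Y^g].
\end{align*}
The first term of the last line vanishes because $\cg$ is a subalgebra.
\end{proof}

\subsection{The multiplicative tensors}

For $x\in L_{1,2}$, let $[x]_g\in T_g^*K$ be the covector $Yg\mapsto\langle x,Y\rangle$, where $Y\in\kg$. These covectors form a right-invariant bundle $\F$. By Lemma~\ref{triple} its fiber is the Banach space $\F_e=L_{1,2}/(L_{1,2}\cap\kg)$, as in \cite{Tum20}. It separates tangent vectors since $L_{1,2}$ contains the operators of finite rank.

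\begin{theorem}\label{groups}
The triple $(K,\F,\sigma)$ is a Banach Poisson--Lie group, where
\begin{equation}\label{sigma}
\sigma_g([x]_g,[y]_g)=r(x,y)-r(x^g,y^g).
\end{equation}
\end{theorem}

\begin{proof}
\begin{itemize}
\item \emph{Jacobi identity.} By Lemma~\ref{dressing}, $\rho$ restricts to an action of $L_2$ on $K$. Since $\rho(X)_g=0$ for $X\in g\cg g^{-1}$, the range of $\mu_g$ lies in $(g\cg g^{-1})^\perp=g\cg g^{-1}$, an isotropic subalgebra. Proposition~\ref{action} thus gives a Poisson tensor on $T^*K$.

We check that its restriction to $\F$ is \eqref{sigma}. The right-hand side of \eqref{sigma} makes sense on $L_2$. It vanishes when $x$ or $y$ is in $\kg_2$, because $R$ is a scalar on $\kg_2$ and $\kg_2^g=\kg_2$. Now $\mu_g[x]_g-x\in\kg_2^\perp=\kg_2$, since $\rho(X)_g=Xg$ for $X\in\kg_2$. So we may replace $x$ and $y$ by $\mu_g[x]_g$ and $\mu_g[y]_g$. The second term then vanishes, as $r$ is zero on $\cg\times\cg$, and the first is the tensor of Proposition~\ref{action}.

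\item \emph{Admissible functions.} Let $f_1,f_2$ be admissible. Their right-trivialized differentials $\alpha_1,\alpha_2$ are smooth maps into $\F_e$. For $X\in L_2$ and $Y\in\kg$, Lemma~\ref{dressing} gives
\begin{align*}
\rho(Y)\rho(X)f_i&=\rho(X)\rho(Y)f_i-\rho([Y,X])f_i\\
&=(\rho(X)\alpha_i)(Y)-\langle[X,\nabla f_i],Y\rangle .
\end{align*}
By \eqref{leibniz}, the right-trivialized differential of $\{f_1,f_2\}$ is therefore
\[
\rho(R\nabla f_1)\alpha_2-\rho(R\nabla f_2)\alpha_1-[R\nabla f_1,\nabla f_2]+[R\nabla f_2,\nabla f_1].
\]
The first two terms are derivatives of smooth $\F_e$-valued maps along smooth vector fields. The last two are commutators of smooth $L_2$-valued maps, hence are smooth into $L_1\subset L_{1,2}$. So $\{f_1,f_2\}$ is admissible.

\item \emph{Multiplication.} Its tangent map at $(g,h)$ sends $(Xg,Yh)$ to $(X+gYg^{-1})gh$. It thus pulls $[x]_{gh}$ back to $([x]_g,[x^g]_h)\in\F_g\oplus\F_h$. The required identity is the telescoping sum
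\[
\big(r(x,y)-r(x^g,y^g)\big)+\big(r(x^g,y^g)-r(x^{gh},y^{gh})\big)=r(x,y)-r(x^{gh},y^{gh}).
\]
\end{itemize}
\end{proof}

Changing the sign of the tensor preserves the axioms. We endow $\Ur$ with $\pi^{\rm U}=\sigma$ and $\Br$ with $\pi^{\rm B}=-\sigma$.

\begin{remark}
These are the tensors of \cite[Section~7.3]{Tum20}. Indeed, replace $x$ and $y$ in \eqref{sigma} by their components in $\cg$, which kills the first term. By \eqref{R}, $r(v,w)=\langle v,p_\bg w\rangle=-\langle v,p_\ug w\rangle$ whenever $\langle v,w\rangle=0$. We obtain the defining formulas of that paper:
\begin{align*}
\pi^{\rm U}_g([x]_g,[y]_g)&=\big\langle(p_\bg x)^g,\ p_\ug\big((p_\bg y)^g\big)\big\rangle,\\
\pi^{\rm B}_b([x]_b,[y]_b)&=\big\langle(p_\ug x)^b,\ p_\bg\big((p_\ug y)^b\big)\big\rangle .
\end{align*}
\end{remark}

\section{The Bruhat-Poisson structure and the two Poisson actions}

On the Grassmannian the tensor is simply the restriction of $r$ to each cotangent space.

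\begin{theorem}\label{grass}
The formula $\pi_W(x,y)=r(x,y)$, for $x,y\in\nil_W$, defines a Poisson tensor on $T^*\Gr$ which satisfies assertions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
For the action $\rho(X)_W=X\cdot W$ of $L_2$, the map $\mu_W$ is the inclusion of $\nil_W$. This is an isotropic subalgebra since all its products vanish, so Proposition~\ref{action} applies. The pull-backs below lie in the required bundles because $\nil_W\subset L_{1,2}$.
\begin{enumerate}
\item The projection pulls $x\in\nil_{g\Hc_+}$ back to $[x]_g$. For two such covectors, $x^g$ and $y^g$ lie in $\nil_{\Hc_+}\subset\bg_2$. Hence $r(x^g,y^g)=0$ and $\pi^{\rm U}_g([x]_g,[y]_g)=r(x,y)$.

\item The tangent map at $(g,W)$ sends $(Xg,Y\cdot W)$ to $(X+gYg^{-1})\cdot gW$. It pulls $x\in\nil_{gW}$ back to $([x]_g,x^g)$, and by \eqref{sigma}
\[
\pi^{\rm U}_g([x]_g,[y]_g)+\pi_W(x^g,y^g)=r(x,y)=\pi_{gW}(x,y).
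\]

\item The tangent map at $(W,b)$ sends $(Y\cdot W,Xb)$ to $(Y-X)^b\cdot b^{-1}W$. A covector at $b^{-1}W$ has the form $x^b$ with $x\in\nil_W$, and its pull-back is $(x,-[x]_b)$. By \eqref{sigma} again,
\[
\pi_W(x,y)+\pi^{\rm B}_b([x]_b,[y]_b)=r(x^b,y^b)=\pi_{b^{-1}W}(x^b,y^b).\qedhere
\]
\end{enumerate}
\end{proof}

The projection is onto, so (1) determines $\pi$. In particular $\pi$ is the \textbf{Bruhat-Poisson structure} of \cite[Section~8]{Tum20}.

\section{Symplectic leaves, orbits and Schubert cells}

We first compare leaves and orbits infinitesimally. This settles the finite-dimensional case without any integrability theorem, and an example then shows what goes wrong in general.

\subsection{The characteristic distribution}

The tangent space at $W$ to the orbit of $\Br$ is $\br\cdot W$, and the dimension of the orbit is the dimension of this space. The \textbf{characteristic subspace} $\Dc_W$ consists of the values at $W$ of Hamiltonian vector fields, that is, of the vectors $Rx\cdot W$ with $x\in\nil_W$. As $x\cdot W=0$, equation \eqref{R} gives
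\begin{equation}\label{sharp}
Rx\cdot W=p_\ug x\cdot W=-p_\bg x\cdot W\qquad(x\in\nil_W).
\end{equation}

\begin{theorem}\label{dense}
For every $W\in\Gr$ one has $\Dc_W\subset\bg_2\cdot W\subset\br\cdot W\subset\overline{\Dc_W}$.
\end{theorem}

\begin{proof}
In view of \eqref{sharp}, only the last inclusion needs a proof. Let $x\in\nil_W$ annihilate $\Dc_W$, and write $x=u+b$ with $u\in\ug_2$ and $b\in\bg_2$. By skew-symmetry of $\pi$ we have $Rx\cdot W=0$, so $(1-P)uP=0$ by \eqref{sharp}. Hence $\Tr xu=\Tr x(1-P)uP=0$. Since also $x^2=0$,
\[
0\leq\sum_nb_{nn}^2=\Tr b^2=\Tr(x-u)^2=\Tr u^2=-\|u\|_2^2 .
\]
Thus $u=0$ and $x\in\br\cap L_{1,2}$. By Lemma~\ref{triple}, $x$ annihilates $\br\cdot W$. The Hahn--Banach Theorem concludes the proof.
\end{proof}

\subsection{Schubert cells as finite-dimensional leaves}

Following \cite[Sections~7.2 and~7.4]{PS88}, let $\mathrm{Gr}_0$ be the set of all $W$ such that $\Hc_N\subset W\subset\Hc_{-N}$ for some $N$. For such a $W$, the set
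\[
S(W)=\{s\in\Z:\ W\cap\Hc_s\neq W\cap\Hc_{s+1}\}
\]
is bounded below and contains all large integers. For each set $S$ of this kind, the \textbf{Schubert cell} $\Cc_S$ is $\{W\in\mathrm{Gr}_0:S(W)=S\}$. It contains the closed span $\Hc_S$ of $\{e_s:s\in S\}$.

\begin{lemma}\label{orbits}
The Schubert cells are the finite-dimensional orbits of $\Br$. They are connected immersed submanifolds of $\Gr$.
\end{lemma}

\begin{proof}
\begin{itemize}
\item \emph{Cells are orbits} (compare \cite[Proposition~7.4.1]{PS88}). The group $\Br$ fixes each $\Hc_n$, hence preserves each cell. Given $W\in\Cc_S$, choose $w_s\in W\cap(e_s+\Hc_{s+1})$ for $s\in S$, with $w_s=e_s$ for large $s$. Define $be_s=w_s$ for $s\in S$ and $be_n=e_n$ for $n\notin S$. Then $b-1$ is triangular, nilpotent and of finite rank, so $b\in\Br$, and $b\Hc_S=W$.

This orbit lies in a Grassmannian of the finite-dimensional space $\Hc_{-N}/\Hc_N$ for some $N$. There $\Br$ acts through the connected Lie group of all triangular matrices with positive diagonal. So the orbit is a connected finite-dimensional immersed submanifold.

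\item \emph{If $d=\dim(\br\cdot W)$ is finite, then $W\in\mathrm{Gr}_0$.} For $m>n$, the space $\br\cdot W$ contains the operator $|(1-P)e_m\rangle\langle Pe_n|$. So if $Pe_n\neq0$, the vectors $(1-P)e_m$ with $m>n$ span a space of dimension at most $d$. As $\dim W^\perp=\infty$, this cannot happen for arbitrarily negative $n$. Likewise, if $(1-P)e_m\neq0$, the vectors $Pe_n$ with $n<m$ span a space of dimension at most $d$. As $\dim W=\infty$, this cannot happen for arbitrarily large $m$. Hence $\Hc_N\subset W\subset\Hc_{-N}$ for large $N$.\qedhere
\end{itemize}
\end{proof}

An \textbf{integral manifold} is a connected manifold $\Sigma$ with a smooth injection into $\Gr$ whose tangent map at each $W\in\Sigma$ is a bijection onto $\Dc_W$. A \textbf{symplectic leaf} is a maximal integral manifold.

\begin{theorem}\label{cells}
The Schubert cells, the finite-dimensional symplectic leaves and the finite-dimensional orbits of $\Br$ coincide.
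\end{theorem}

\begin{proof}
By Theorem~\ref{dense}, $\Dc_W=\br\cdot W$ as soon as one of these spaces is finite-dimensional. By Lemma~\ref{orbits}, this happens exactly on the cells, and the cells are integral manifolds.

It remains to show that a finite-dimensional integral manifold $\Sigma$ lies in one cell; note that an integral manifold which meets a cell is finite-dimensional, being connected. The fields $W\mapsto X\cdot W$ with $X\in\br$ are tangent to $\Sigma$ and span its tangent spaces. If $X_1\cdot W,\dots,X_d\cdot W$ is a basis of $T_W\Sigma$, then the points $e^{t_1X_1}\cdots e^{t_dX_d}W$, for small $t_i$, fill a neighborhood of $W$ in $\Sigma$. So the orbits partition $\Sigma$ into open sets. Hence $\Sigma$ lies in one orbit, which is finite-dimensional and therefore a cell.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{An orbit which is neither a cell nor a leaf}

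The words ``finite-dimensional'' cannot be dropped from Theorem~\ref{cells}.

\begin{proposition}\label{counter}
Define $Z:\Hc_+\to\Hc_-$ by $Ze_n=\frac1{n+1}e_{-n-1}$ for $n\geq0$, and let $W=\graph Z$. Then $W\in\Gr$ lies in no Schubert cell, and $\Dc_W\neq\br\cdot W$. Moreover $\graph 2Z$ lies in the orbit of $W$ under $\Br$, but no chain of Hamiltonian trajectories joins it to $W$.
\end{proposition}

\begin{proof}
The operator $Z$ is Hilbert--Schmidt but not of trace class. Thus $W\in\Gr$, and $W$ is contained in no $\Hc_{-N}$.

In the chart of graphs over $\Hc_+$, the vector $X\cdot W$ for $X\in\br$ reads, in terms of the blocks of $X$,
\[
X_{--}Z-ZX_{++}-ZX_{+-}Z .
\]
This is of trace class when $X\in\bg_2$, so by Theorem~\ref{dense} every vector of $\Dc_W$ is of trace class. But the orthogonal projection $P_-$ onto $\Hc_-$ belongs to $\br$, and $e^{tP_-}W=\graph(e^tZ)$. Hence $Z\in\br\cdot W$, whereas $Z\notin\Dc_W$. The same curve shows that $\graph2Z$ is in the orbit.

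By \eqref{sharp}, a Hamiltonian trajectory satisfies $\dot W(t)=X(t)\cdot W(t)$ with $X(t)$ continuous in $\bg_2$. Thus $W(t)=b(t)W(0)$, where $\dot b=Xb$ and $b(0)=1$, and $b(t)$ stays in the group $\Br\cap(1+L_2)$. If an element $b$ of this group sent $W$ to $\graph2Z$, we would have
\[
b_{--}Z=2Z(b_{++}+b_{+-}Z).
\]
Modulo trace class operators this reads $Z\equiv2Z$, a contradiction.
\end{proof}

\begin{remark}
The link with the KdV hierarchy made in \cite{Tum20} is not affected by this correction. The group which generates the hierarchy in \cite{SW85} is a subgroup of $\Br$, and assertion (3) of Theorem~\ref{main} holds on all of $\Gr$.
\end{remark}

\end{document}
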